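# Wiener–Hopf factorization and distribution of extrema for Lévy processes with an arbitrary meromorphic exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuznetsov expressed the Wiener–Hopf factors of the β-family as products over the poles of the Laplace exponent ψ and the roots of ψ(z)=q, and the density of the supremum as a series of exponentials. We extend both formulas to every Lévy process whose exponent continues meromorphically to the right half-plane. Nothing is assumed about the growth of ψ, the position of the roots or the negative jumps. In a suitably summed form, the product formula holds for all q outside a set of logarithmic capacity zero, and the series for almost all q>0. Both statements are best possible: every such subset of (0,∞) consists of exceptional values for some compound Poisson process. If the roots are real for three values of q in (0,∞], the product formula has no exceptions, and two values do not suffice. The formulas hold for all q>0 in their original, absolutely convergent form if and only if the roots are real for all q>0.

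## 1. Introduction

Explicit Wiener–Hopf factors give access to the extrema, first passage times and overshoots of a Lévy process. Most known examples come from factoring a meromorphic function over its zeros and poles. Our aim is to find the exact scope of this method.

Let $X\not\equiv0$ be a Lévy process with Laplace exponent
$$
\psi(z)=\ln\mathbb E\,e^{zX_1}=\tfrac12\sigma^2z^2+bz+\int_{\mathbb R}\big(e^{zx}-1-zx\mathbf 1_{\{|x|\le1\}}\big)\nu(dx),\qquad z\in i\mathbb R. \tag{1}
$$
Let $S$ and $I$ be its running supremum and infimum, and let $\tau$ be an independent exponential time of rate $q$. The Wiener–Hopf factors are $\phi_q^+(z)=\mathbb E\,e^{zS_\tau}$ for $\operatorname{Re}z\le0$ and $\phi_q^-(z)=\mathbb E\,e^{zI_\tau}$ for $\operatorname{Re}z\ge0$. They satisfy
$$
\frac q{q-\psi(z)}=\phi_q^+(z)\phi_q^-(z),\qquad z\in i\mathbb R, \tag{2}
$$
and they extend analytically in $q$ to $\mathbb H=\{q:\operatorname{Re}q>0\}$. We treat only $\phi_q^+$. Results for $\phi_q^-$ follow by considering $-X$.

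For the β-family and $q>0$, Kuznetsov [7, Theorems 10 and 11] proved that the solutions $\zeta_n\in\mathbb H$ of $\psi(z)=q$ are real and simple. He showed that
$$
\phi_q^+(z)=\prod_{n\ge1}\frac{1-z/\rho_n}{1-z/\zeta_n}, \tag{3}
$$
where the $\rho_n$ are the positive poles of $\psi$, and that
$$
\frac d{dx}\mathbb P(S_\tau\le x)=\sum_{n\ge1}c_n\zeta_ne^{-\zeta_nx},\qquad c_n=\Big(1-\frac{\zeta_n}{\rho_n}\Big)\prod_{k\ne n}\frac{1-\zeta_n/\rho_k}{1-\zeta_n/\zeta_k}. \tag{4}
$$

Kuznetsov, Kyprianou and Pardo [8] extended this to Lévy densities that are discrete positive mixtures of exponentials on both half-lines. These are the meromorphic members of the class with completely monotone jumps, studied by Rogers [15] and Kwaśnicki [10]; see also [2] on the absence of complex roots. Lewis and Mordecki [12] obtained finite products when the positive jumps have a rational transform. For positive jumps bounded by $k$, Kuznetsov and Peng [9] found a product over complex roots with an extra factor $e^{-kz/2}$, and conjectured the corresponding series. They also suggested, as an informal principle, that explicit factorization is governed by meromorphic continuation to a half-plane.

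In all of these product formulas the form of the jumps restricts the growth of $\psi$. We assume only the following.

**(M)** *The function $\int_{(1,\infty)}e^{zx}\nu(dx)$, $\operatorname{Re}z\le0$, extends meromorphically to $\mathbb C$.*

Then (1) defines $\psi$ as a meromorphic function in $\mathbb H$, continuous up to $i\mathbb R$. From now on, *roots* $\zeta$ are the solutions of $\psi(z)=q$ in $\mathbb H$, and *poles* $\rho$ are the poles of $\psi$ in $\mathbb H$. Both are counted with multiplicity.

The idea is to replace growth estimates by averaging over $q$. The error in a smoothly truncated product is bounded by a logarithmic potential in $q$, and the error in the series is controlled by Cauchy transforms in $q$. The masses of the measures involved do not depend on $\psi$. The first of these observations adapts the classical proof that Valiron deficient values form a set of capacity zero [13]. Our converse is analogous to Hayman's converse [5] of that theorem.

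Section 2 shows that (3) and (4) can be false even when all roots and poles are real. In Section 3 we prove the general formulas, and in Section 4 we show that their exceptional sets cannot be made smaller. Section 5 treats real roots and identifies the largest class for which (3) and (4) hold verbatim.

## 2. A compound Poisson process

**Proposition 1.** *Let $L(z)=(e^z-1)/z$ and $\varepsilon=1/100$. There is an increasing compound Poisson process satisfying (M) for which*
$$
\phi_1^+(z)=\frac1{1-\psi(z)}=\frac{1-z/2}{1-z}\,e^{\varepsilon(L(z)-1)}.
$$
*Thus for $q=1$ there is one root and one pole, both real and simple, and both (3) and (4) are false.*

*Proof.* Let $u=\mathbf 1_{(0,1)}$ and $\eta=\sum_{n\ge1}(-\varepsilon)^nu^{*n}/n!$. Since $u^{*n}(x)\le e^{3(n-x)}$, we have $|\eta(x)|\le\frac14e^{-3x}$. With $v(x)=e^{-2x}\mathbf 1_{\{x>0\}}$, the function $2e^\varepsilon(v-\eta+v*\eta)$ is therefore positive and integrable on $(0,\infty)$. Its transform is
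$$
2e^\varepsilon-2e^\varepsilon\Big(1-\frac1{2-z}\Big)e^{-\varepsilon L(z)}.
$$
Taking it as the Lévy density gives the stated $\psi$, and $S_\tau=X_\tau$. Either (3) or (4) would make $\phi_1^+$ rational. ∎

## 3. Processes with a meromorphic exponent

Fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. Put $\chi_R(w)=\chi(|w|/R)$ and $\Omega_R=\{R\le|w|\le2R\}$. For $R\ge2$ and $|z|\le R/2$ define the finite product, with principal powers,
$$
\Pi_R(q,z)=\prod_\rho\Big(1-\frac z\rho\Big)^{\chi_R(\rho)}\prod_\zeta\Big(1-\frac z\zeta\Big)^{-\chi_R(\zeta)}.
$$
Let $\lambda_q=\ln^+(1/|q-\psi|)$ and $\lambda_\infty=\ln^+|\psi|$ in $\mathbb H$, and set both equal to zero elsewhere. With $dA$ denoting area, define
$$
m_R(a)=\frac1{R^2}\int_{\Omega_R}\lambda_a\,dA,\qquad 
T_R[u](z)=\frac1{2\pi}\int_{\Omega_R}u(w)\,\Delta_w\Big[\chi_R(w)\ln\Big(1-\frac zw\Big)\Big]dA(w).
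$$
The Laplacian here is $O(|z|R^{-3})$, so
$$
|T_R[u](z)|\le C|z|R^{-3}\int_{\Omega_R}|u|\,dA. \tag{5}
$$
Finally, put $g_R=T_R[\lambda_\infty]$. This function does not depend on $q$.

Constants may depend on $X$, $\chi$ and $q$. A set is *polar* if it has outer logarithmic capacity zero. Our main result is the following.

**Theorem 2.** *Assume (M).*

(i) *For every $q\in\mathbb H$, uniformly in $|z|\le R/2$,*
$$
\phi_q^+(z)=\Pi_R(q,z)\exp\Big(g_R(z)+O\Big(|z|\,\frac{\ln R+m_R(q)}R\Big)\Big).
$$

(ii) *There is a polar set $\mathcal E$ such that $m_R(q)=O(\ln^2R)$ for all $q\in\mathbb H\setminus\mathcal E$. Hence, for $p,q\in\mathbb H\setminus\mathcal E$,*
$$
\phi_q^+(z)=\lim_{R\to\infty}e^{g_R(z)}\Pi_R(q,z),\qquad \frac{\phi_q^+(z)}{\phi_p^+(z)}=\lim_{R\to\infty}\frac{\Pi_R(q,z)}{\Pi_R(p,z)}, \tag{6}
$$
*locally uniformly away from the roots. If $m_R(\infty)=o(R)$, the factor $e^{g_R}$ may be omitted.*

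In this generality $S_\tau$ need not have a density on $(0,\infty)$, so we test the series against functions $f\in C_c^\infty(0,\infty)$. Put $\hat f(z)=\int f(x)e^{-zx}dx$ and, summing over distinct roots,
$$
\Sigma_R(q,f)=-\sum_\zeta\chi_R(\zeta)\operatorname*{Res}_{z=\zeta}\big[\phi_q^+(z)\hat f(z)\big].
$$
A simple root contributes $\chi_R(\zeta)\,c_\zeta\int f(x)\zeta e^{-\zeta x}dx$, where
$$
c_\zeta=\lim_{z\to\zeta}\Big(1-\frac z\zeta\Big)\phi_q^+(z)=\frac q{\zeta\psi'(\zeta)\phi_q^-(\zeta)}. \tag{7}
$$
For $q\notin\mathcal E$ this is the product in (6) with one factor removed, as in (4).

**Theorem 3.** *Assume (M). For almost every $q>0$ all roots are simple, and*
$$
\mathbb Ef(S_\tau)=\lim_{R\to\infty}\Sigma_R(q,f)\qquad\text{for all }f\in C_c^\infty(0,\infty).
$$
*If for such a $q$ the roots lie in a sector $|\arg z|\le\beta<\pi/2$, then $S_\tau$ has the density $\lim_R\sum_\zeta\chi_R(\zeta)c_\zeta\zeta e^{-\zeta x}$ on $(0,\infty)$, and the limit is locally uniform.*

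We begin with two lemmas.

**Lemma 4.** *Let $p,q\in\mathbb H$.*

(i) *In its closed half-plane, $\phi_q^\pm$ has a continuous logarithm that vanishes at 0 and has bounded imaginary part. There, $\ln\phi_q^\pm-\ln\phi_p^\pm$ is bounded and $C^{-1}(1+|z|)^{-1}\le|\phi_q^\pm(z)|\le C$.*

(ii) *Under (M), $\phi_q^+$ is meromorphic in $\mathbb C$, with poles at the $\zeta$ and zeros at the $\rho$. Moreover,*
$$
\ln|\phi_q^+|=\lambda_q-\lambda_\infty+O(\ln(2+|z|)),\qquad \ln|\phi_q^+/\phi_p^+|=\lambda_q-\lambda_p+O(1). \tag{8}
$$

*Proof.* By [16, Section 45] and analytic continuation in $q$,
$$
\ln\phi_q^\pm(z)=\int_0^\infty\frac{e^{-qt}}t\,\mathbb E\big[e^{zX_t}-1;\ \pm X_t>0\big]\,dt.
$$
Thus $|\ln\phi_q^\pm-\ln\phi_p^\pm|\le2\int_0^\infty|e^{-qt}-e^{-pt}|t^{-1}dt$, and it suffices to prove the other bounds for $q=1$. For a compound Poisson process the displayed integral is bounded. Otherwise $1/\phi_1^\pm(\mp z)$ is the Laplace exponent of a subordinator killed at rate one [11, Chapter 6]. It therefore has real part at least one and is $O(1+|z|)$ for $\operatorname{Re}z\ge0$.

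By (2) and Morera's theorem, $q/((q-\psi)\phi_q^-)$ continues $\phi_q^+$ to $\mathbb H$. Now (8) follows from (i) and the relation $\ln|q-\psi|=\lambda_\infty-\lambda_q+O(1)$ in $\mathbb H$. ∎

The next lemma is a smoothed Poisson–Jensen formula.

**Lemma 5.** *For $|z|\le R/2$ we have $\Pi_R(q,z)=\phi_q^+(z)\exp\big(T_R[\ln|\phi_q^+|](z)\big)$.*

*Proof.* Let $u=\ln|\phi_q^+|$, so that $\Delta u=2\pi(\sum\delta_\rho-\sum\delta_\zeta)$. Take $z$ different from the roots and poles, and put $k(w)=\chi_R(w)/(z-w)$. The singular supports of $u$ and $k$ are disjoint, so $\langle\Delta u,k\rangle=\langle u,\Delta k\rangle$. In $|w|<R$ we have $\Delta k=-4\pi\,\partial\delta_z$. Also $2\partial u=(\phi_q^+)'/\phi_q^+$. Hence
$$
\frac{\Pi_R'(q,z)}{\Pi_R(q,z)}=\frac{(\phi_q^+)'(z)}{\phi_q^+(z)}+\frac1{2\pi}\int_{\Omega_R}u\,\Delta k\,dA.
$$
The last term is $T_R[u]'(z)$, and both sides of the claimed identity equal one at $z=0$. ∎

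*Proof of Theorem 2.* Lemma 5, (8) and (5) give
$$
e^{g_R(z)}\Pi_R(q,z)=\phi_q^+(z)\exp\big(T_R[\lambda_q](z)+O(|z|R^{-1}\ln R)\big). \tag{9}
$$
Another use of (5) proves (i).

Let $\mu$ be the image under $\psi$ of the finite measure $\sum_{k\ge1}k^{-2}4^{-k}\mathbf 1_{\mathbb H\cap\Omega_{2^k}}dA$. Then
$$
\sum_{k\ge1}k^{-2}m_{2^k}(q)=\int\ln^+\frac1{|q-a|}\,\mu(da).
$$
On any disc the right side differs by a bounded function from the logarithmic potential of a finite measure with compact support. So the set $\mathcal E$ where it is infinite is polar. Off $\mathcal E$ we have $m_{2^k}(q)=O(k^2)$. Since $m_R\le4(m_{2^k}+m_{2^{k+1}})$ for $2^k\le R\le2^{k+1}$, this gives $m_R(q)=O(\ln^2R)$. The last assertion follows from (5). ∎

**Remark 1.** The weights can be rounded to 0 or 1, using only the positions of the roots and poles, so that (6) becomes a limit of ordinary finite products. We use the argument of Beck and Fiala [1]. While $m$ weights are fractional, move them in a direction that preserves the signed weighted sums of $w^{-k}$ for all $k<m/2$, until one of them reaches 0 or 1. The $k$th sum changes only when at most $2k$ fractional weights remain, hence by at most $2kR^{-k}$. Therefore $\ln\Pi_R$ changes by at most $4|z|/R$.

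**Remark 2.** For $\psi(z)=e^{kz}-1$, integration in polar coordinates gives $g_R(z)\to-kz/2$, which is the factor found in [9].

No such factor is needed when the Lévy density on $(0,\infty)$ is a series $\sum a_ne^{-\rho_nx}$ that converges absolutely for each $x>0$, with complex $a_n$ and $\rho_n$, $|\rho_n|\to\infty$ and $\inf\operatorname{Re}\rho_n>0$. Indeed, splitting (1) at $x=\varepsilon$ gives
$$
|\psi(w)|\le C_\varepsilon(1+|w|^2)e^{\varepsilon|w|}\Big(1+\sum_n\frac{|a_ne^{-\varepsilon\rho_n}|}{|w-\rho_n|}\Big).
$$
The last factor has bounded mean on $\Omega_R$, so $m_R(\infty)=o(R)$.

For the series we need a form of Kolmogorov's weak type inequality.

**Lemma 6.** *Let $\mu$ be a finite complex measure on $\mathbb C\setminus\mathbb R$. The set of real $q$ at which $\int\mu(da)/(q-a)$ converges absolutely and has modulus greater than $t$ has length at most $C\|\mu\|/t$, where $C$ is absolute.*

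*Proof.* By splitting, reflection and truncation we may assume that $\mu$ has compact support in the upper half-plane. Sweep $\mu$ onto $\mathbb R$ with the Poisson kernel. This gives a function $g$ with $\|g\|_1\le\|\mu\|$ and the same Cauchy transform in the lower half-plane. The boundary values of that transform are a fixed linear combination of $g$ and its Hilbert transform, which is of weak type (1,1) [3, Chapter III]. ∎

*Proof of Theorem 3.* We first express the error as an area integral. Let $\theta$ be smooth, equal to 0 on $(-\infty,-1]$ and to 1 on $[0,\infty)$. Integration by parts shows that $G(z)=\theta(\operatorname{Re}z)\hat f(z)$ is a Schwartz function on $\mathbb C$. If the roots in $\Omega_R$ are simple, Stokes' formula gives
$$
\Sigma_R(q,f)=\frac1\pi\int\phi_q^+\,\bar\partial(\chi_RG)\,dA.
$$
We have $\bar\partial G=\frac12\theta'\hat f$. For $s\le0$, Fourier inversion gives $\int\phi_q^+(s+iy)\hat f(s+iy)\,dy=2\pi\,\mathbb Ef(S_\tau)$. Therefore
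$$
\Sigma_R(q,f)=\mathbb Ef(S_\tau)+o(1)+\frac1\pi\int_{\Omega_R}\phi_q^+\,G\,\bar\partial\chi_R\,dA. \tag{10}
$$
The functions $G\bar\partial\chi_R$ tend to zero in the Schwartz space. It is thus enough to show that $\phi_q^+$ is a tempered distribution on $\mathbb C$ for almost every $q>0$.

Discard the countably many critical values of $\psi$. For the remaining $q$ the roots are simple, and $F_q=\mathbf 1_{\mathbb H}/(q-\psi)$ is locally integrable. Identify $\mathbb C$ with $\mathbb R^2$, and for $j,l\in\mathbb Z^2$ put
$$
\gamma_{j,l}(q)=\int_{j+[-1,1]^2}F_q(w)\,e^{i\pi l\cdot w}\,dA(w).
$$
This is the Cauchy transform of a measure of norm at most 4. That measure does not charge $\mathbb R$, because $\psi^{-1}(\mathbb R)$ has zero area. By Lemma 6 and the Borel–Cantelli lemma, for almost every $q$,
$$
|\gamma_{j,l}(q)|\le C_q(1+|j|)^3(1+|l|)^3\qquad\text{for all }j,l.
$$
A periodic partition of unity and Fourier expansion on each square now give
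$$
\Big|\int F_q\,g\,dA\Big|\le C\sum_j(1+|j|)^3\|g\|_{C^6(j+[-1,1]^2)},\qquad g\in C_c^\infty(\mathbb C).
$$
So $F_q$ is tempered.

The function in (M) is analytic at 0. By Landau's theorem on Laplace transforms of positive measures, its defining integral converges for some $z>0$. Hence $\operatorname{Re}\psi(z)\le\psi(\operatorname{Re}z)\le q/2$ in a strip $0\le\operatorname{Re}z\le\delta$, and $\phi_q^+=O(1+|z|)$ for $\operatorname{Re}z\le\delta$. For $\operatorname{Re}z\ge\delta/2$ we have $\phi_q^+=qF_q/\phi_q^-$, and every derivative of $1/\phi_q^-$ is $O(1+|z|)$ by Lemma 4 and Cauchy's estimates. Thus $\phi_q^+$ is tempered.

For the last assertion, take a smooth $\eta$ with bounded derivatives, equal to 1 on the sector and to 0 at distance more than one from it. Then $\eta(z)e^{-zx}$ is a Schwartz function, locally uniformly in $x>0$. The sums in question equal $-\pi^{-1}\langle\bar\partial\phi_q^+,\chi_R\eta e^{-zx}\rangle$, so they converge locally uniformly. The first assertion identifies the limit as the density. ∎

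## 4. The exceptional sets

One would like the limits in Theorems 2 and 3 to be valid for every $q>0$. This is false, and the two theorems describe the possible failures exactly.

**Theorem 7.** *Let $\mathcal E\subset(0,\infty)$ be polar, let $\mathcal N\subset(0,\infty)$ have length zero, and let $f\in C_c^\infty(0,\infty)$ be nonnegative and not identically zero. There is an increasing compound Poisson process satisfying (M) such that, as $R\to\infty$:*

(i) *for every $q\in\mathcal E$, the derivative of $e^{g_R(z)}\Pi_R(q,z)$ at $z=0$ is unbounded;*

(ii) *for every $q\in\mathcal N$, the sums $\Sigma_R(q,f)$ are unbounded.*

The first lemma chooses the values that $\psi$ should take on distant discs. The second produces a function taking them.

**Lemma 8.** *Let $M_k>0$ be given. There are compact sets $K_k\subset[0,\infty)$, covering each point of $\mathcal E$ infinitely often, finitely supported probability measures $\mu_k$ on $\mathbb R$, and numbers $L_k$, such that*
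$$
\int\min\Big(L_k,\ln^+\frac1{|q-a|}\Big)\mu_k(da)>M_k,\qquad q\in K_k. \tag{11}
$$
*The same holds for $\mathcal N$, with $K_k\cap\operatorname{supp}\mu_k=\emptyset$ and with (11) replaced by*
$$
\int\frac{\mu_k(da)}{q-a}>M_k,\qquad q\in K_k. \tag{12}
$$

*Proof.* We use standard facts from [14, Chapter 3]. For each $i$ there is a compactly supported probability measure whose logarithmic potential $U_i$ is $+\infty$ on $\mathcal E\cap(0,i)$. The function $\min(U_i,n)$ is again the potential of such a measure. Give that measure the weight $2^{-i}n^{-2}$. By Lusin's theorem and the continuity principle, a measure with finite potential is a countable sum of measures with continuous potentials.

Write $V^\xi(q)=\int\ln^+(1/|q-a|)\,\xi(da)$. We have obtained compactly supported measures $\xi_j$ such that $\sum\|\xi_j\|<\infty$, each $V^{\xi_j}$ is continuous, and $\sum V^{\xi_j}=\infty$ on $\mathcal E$. Drop finitely many of them and group the rest into finite blocks $\Xi_k$ with $\|\Xi_k\|<2^{-k}/M_k$.

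The compact sets $K_k=\{q\ge0:V^{\Xi_k}(q)\ge2^{-k}\}$ cover each point of $\mathcal E$ infinitely often. By compactness, $\Xi_k/\|\Xi_k\|$ satisfies (11) for some $L_k$. Projection onto $\mathbb R$ and a sufficiently fine discretization preserve (11).

Next, cover each point of $\mathcal N$ infinitely often by intervals of finite total length, and group these in the same way. We get compact sets $K_k$, each contained in a finite union of intervals $(\alpha_j,\beta_j)$ with disjoint closures and total length $\ell<1/M_k$. Partial fractions give
$$
\prod_j\frac{q-\beta_j}{q-\alpha_j}=1-\sum_j\frac{w_j}{q-\alpha_j},\qquad w_j>0,\quad\sum_jw_j=\ell.
$$
The product is negative on $K_k$, so $\mu_k=\ell^{-1}\sum w_j\delta_{\alpha_j}$ satisfies (12). ∎

For a disc $B$, let $2B$ and $3B$ denote its concentric dilates.

**Lemma 9.** *Let $B=\{|w-c|<r\}$ with $c$ real. Let $h$ be analytic near $\overline{3B}$, real on $\mathbb R$, with $\operatorname{Re}h\le-\frac12$. Let $a$ be a real function on $B$, constant on each of finitely many concentric rings, and put $a=h$ on $2B\setminus B$.*

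*There are real rational functions $d_m$, vanishing at infinity, with poles in $\overline B$ and tending to zero uniformly outside $2B$, with the following property. If $e_m$ are analytic and tend to zero uniformly on $2B$, and $h_m=h+d_m+e_m$, then:*

(i) *$h_m\to a$ almost everywhere on $2B$;*

(ii) *if a compact set $K\subset[0,\infty)$ contains no value of $a$, then for large $m$ all solutions of $h_m=q\in K$ in $2B$ are simple, and $1/(q-h_m)\to1/(q-a)$ in $L^1(2B)$, uniformly in $q\in K$.*

*Proof.* Let the rings have outer radii $s_1<\dots<s_n=r$ and values $a_1,\dots,a_n$. Let $a_{n+1}(w)$ be the Taylor polynomial of $h$ at $c$ of degree $m-1$. Put
$$
t_j=\Big(\frac{w-c}{s_j}\Big)^m,\qquad d_m=\sum_{j=1}^n\frac{a_j-a_{j+1}}{1+t_j}.
$$
Cauchy's estimates give $|a_{n+1}(w)|\le Cm\max(1,|w-c|/3r)^m$, so $d_m=O(m2^{-m})$ outside $2B$. On $2B$ we have $a_{n+1}\to h$ uniformly. The sum telescopes in the limit, and $h_m\to a$ uniformly away from the circles $|w-c|=s_j$. This proves (i).

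On a fixed thin ring around the $j$th circle, write $q-h_m=\alpha-\beta/(1+t_j)$ with $\beta=a_j-a_{j+1}$. The analytic functions $\alpha$ and $\alpha-\beta$ are uniformly close to $q-a_{j+1}$ and $q-a_j$. They are therefore bounded and bounded away from zero, with bounded derivatives. With $T=\alpha t_j/(\beta-\alpha)$,
$$
q-h_m=\frac{(\alpha-\beta)(1-T)}{1+t_j},\qquad \frac1{|q-h_m|}\le C+\frac C{|1-T|}.
$$
For large $m$, on the set where $|T-1|<\frac12$ we have $|T'|\ge m/C$. By the argument principle, $T$ takes each value there at most $2m$ times. So the solutions are simple, and a change of variables shows that the integral of $1/|1-T|$ over this set is $O(1/m)$. Elsewhere $1/|q-h_m|$ is bounded. All bounds are uniform in $q\in K$, and (ii) follows. ∎

*Proof of Theorem 7.* We first fix the discs. The function $(\chi'(r)/r)^2$ is not constant, so there is $c\in(1,2)$ with $\chi'(c)\ne0$ and $\chi''(c)\ne\chi'(c)/c$. Let $R_k=8^k$ and
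$$
u_k(w)=\operatorname{Re}\Delta\big(\chi_{R_k}(w)/w\big),\qquad v_k(w)=\hat f(w)\,\bar\partial\chi_{R_k}(w).
$$
Since $\Delta(\chi(|w|)/w)=(\chi''-\chi'/|w|)/w$, neither function vanishes at $cR_k$. Choose a disc $B_k$ centred at $cR_k$, of radius at most one, so small that $\overline{3B_k}\subset\Omega_{R_k}$, that $u_k$ has no zero in $\overline{2B_k}$, and that $W_k=\int_{B_k}v_k\,dA\ne0$.

For odd $k$, choose $M_k$ with $M_k|B_k|\inf_{2B_k}|u_k|\ge k$, and apply Lemma 8 to $\mathcal E$ along the odd indices. For even $k$, choose $M_k$ with $M_k|W_k|\ge k$, and apply it to $\mathcal N$ along the even indices.

Divide $B_k$ into thin concentric rings. Divide each of these into rings with areas proportional to the masses of the atoms of $\mu_k$, and let $a^{(k)}$ take the corresponding values. If the first division is fine enough, then for $q\in K_k$,
$$
\int_{B_k}\min\Big(L_k,\ln^+\frac1{|q-a^{(k)}|}\Big)dA>M_k|B_k|\quad(k\text{ odd}),\qquad 
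\Big|\int_{B_k}\frac{v_k\,dA}{q-a^{(k)}}\Big|>k\quad(k\text{ even}). \tag{13}
$$

We now construct $\psi$. Start from $\psi_0(z)=z/(1-z)$, whose Lévy density is $e^{-x}$. Put $\psi_k=\psi_{k-1}+D_k-D_k(0)$, where $D_k$ is one of the functions $d_m$ given by Lemma 9 for $B_k$, $\psi_{k-1}$ and $a^{(k)}$.

By that lemma there is $\varepsilon_k\in(0,1)$ with the following property. For all large $m$ and every analytic $e$ with $|e|\le\varepsilon_k$ on $2B_k$, (13) remains true with $\tilde h=\psi_{k-1}+d_m+e$ in place of $a^{(k)}$. For even $k$ and $q\in K_k$ we may also require that the solutions of $\tilde h=q$ in $2B_k$ are simple and that $\int_{2B_k\setminus B_k}|q-\tilde h|^{-1}dA\le20$. Choose such an $m$ for which, in addition,
$$
|D_k|\le2^{-k-3}\min(\varepsilon_1,\dots,\varepsilon_k)\quad\text{outside }2B_k.
$$
Then $|\psi_k+1|\le\frac17+\frac14<\frac12$ for $|z|\ge8$ outside $2B_1,\dots,2B_k$, so the induction can continue. The limit $\psi$ is meromorphic in $\mathbb C$. On $2B_k$ it equals $\psi_{k-1}+D_k+e$ with $|e|\le\varepsilon_k$.

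For $\operatorname{Re}z\le0$ we have $D_k(z)=\int_0^\infty e^{zx}\pi_k(x)\,dx$, where
$$
\pi_k(x)=-\frac1{2\pi i}\oint_{\partial(2B_k)}D_k(w)e^{-wx}\,dw
$$
is real and $|\pi_k(x)|\le2^{-k-2}e^{-x}$. So $\psi$ is the exponent of the compound Poisson process with the positive Lévy density $e^{-x}+\sum\pi_k(x)$ on $(0,\infty)$. This process satisfies (M), and $\phi_q^+=q/(q-\psi)$.

Let $q\in K_k$ and $q>0$. On $\Omega_{R_k}\setminus2B_k$ we have $\lambda_q\le\ln2$ and $|\phi_q^+|\le1$. If $k$ is odd, $u_k$ has constant sign on $2B_k$, so
$$
2\pi\,\big|T_{R_k}[\lambda_q]'(0)\big|\ge\Big|\int_{\Omega_{R_k}}u_k\lambda_q\,dA\Big|\ge k-O(1).
$$
With (9) this proves (i). If $k$ is even, the integral in (10) with $R=R_k$ has modulus at least $qk-O(1)$. This proves (ii). ∎

## 5. Processes with real roots

We now show that reality of the roots removes both the exceptional set and the factor $e^{g_R}$. Call $a\in(0,\infty]$ *real-rooted* if all solutions of $\psi(z)=a$ in $\mathbb H$ are real. For $a=\infty$ this refers to the poles. Let $Q$ be the open first quadrant and $U$ the open upper half-plane.

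**Theorem 10.** *Assume (M) and that three distinct values in $(0,\infty]$ are real-rooted.*

(i) *For every $q\in\mathbb H$, uniformly in $|z|\le R/2$,*
$$
\phi_q^+(z)=\Pi_R(q,z)\exp\big(O(|z|R^{-1}\ln R)\big).
$$

(ii) *For every real-rooted $q\in(0,\infty)$ there are $r_k\to\infty$ such that $S_\tau$ has the density*
$$
-\lim_{k\to\infty}\sum_{\zeta<r_k}\operatorname*{Res}_{z=\zeta}\big[\phi_q^+(z)e^{-zx}\big],\qquad x>0,
$$
*the sum being over distinct roots.*

In Proposition 1 the values $1$ and $\infty$ are real-rooted and both conclusions fail. So three cannot be replaced by two.

The roots may be arbitrarily dense, and we need a way of passing between them.

**Lemma 11.** *Let $F$ be analytic in $Q$ and omit the values 0 and 1. Let $z_0=x_0+iy_0$ with $0<y_0\le x_0/10$ and $|F(z_0)|\le M$. Then $z_0$ can be joined to the real axis by a path in $Q$ of length at most $3y_0$ on which $|F|$ is bounded in terms of $M$ alone.*

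*Proof.* Let $J:U\to\mathbb C\setminus\{0,1\}$ be the modular covering map, normalized so that $\ln|J(\omega)|=\pi\operatorname{Im}\omega+O(1)$ for $\operatorname{Im}\omega\ge1$. Fix $L$ so large that $|J|<L$ on the line $\operatorname{Im}\omega=1$ and every value of modulus at least $L$ is taken above that line. Given $z_j=x_j+iy_j$, we construct $z_{j+1}$ in two moves.

The first move is skipped if $|F(z_j)|\le L$. Otherwise write $F=J\circ\omega$ with $\operatorname{Im}\omega(z_j)>1$. The function $h=\operatorname{Im}\omega$ is positive and harmonic in $Q$. Apply Harnack's inequality and the weak type bound for its nontangential maximal function [3, Chapter I], after the map $z\mapsto z^2$. They give $x$ with $|x-x_j|\le y_j$ such that $h\le Ch(z_j)$ on the broken line from $z_j$ to $x+iy_j$ and then down to $x$. Follow this line until $|F|=L$ for the first time. Until then $h>1$, so $\ln|F|\le C\ln|F(z_j)|+C$. If $|F|$ never falls to $L$, the path is complete.

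The second move goes straight down to half the current height and ends at $z_{j+1}$. By Schottky's theorem, $|F|$ is bounded by an absolute constant on this segment.

The heights at least halve at each step. So the horizontal pieces have total length at most $2y_0$, and the vertical pieces have total length $y_0$. ∎

*Proof of Theorem 10.* Let the three values be $a_1,a_2,a_3$, with $a_1$ and $a_2$ finite. Put $V_R=U\cap\{R/4<|z|<4R\}$. The proof has three steps: a mean value bound for $\lambda_a$, an estimate of $\lambda_a$ at one point, and a deformation of contours.

*Step 1.* We claim that for $a\in\mathbb H\cup\{\infty\}$ and $|z_0-Re^{i\pi/4}|\le R/10$,
$$
R^{-2}\int_{V_R}\lambda_a\,dA\le C\big(1+\lambda_a(z_0)\big). \tag{14}
$$
Map $Q$ onto the unit disc by $w=(z^2-z_0^2)/(z^2-\bar z_0^2)$. The Jacobian is comparable to $R^{-2}$ on $V_R\cap Q$. Since $\psi$ omits three values in $Q$, the theorems of Montel and Marty bound its spherical derivative in $w$ by $C/(1-|w|)$. Its Ahlfors–Shimizu characteristic is then at most $C\ln\frac1{1-r}$. By the first main theorem [4, Chapter 1], the mean of $\lambda_a$ over $|w|=r$ is at most $\lambda_a(z_0)+C+C\ln\frac1{1-r}$. Integrating in $r$ gives (14).

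*Step 2.* The function $u=\ln|\phi_{a_1}^+/\phi_{a_2}^+|$ is harmonic in $U$. Since $\psi$ cannot be close to both $a_1$ and $a_2$, (8) gives $|u|=\lambda_{a_1}+\lambda_{a_2}+O(1)$. In particular, $u$ is bounded in the second quadrant.

Let $M=|u(Re^{i\pi/4})|$. By (14), the mean of $|u|$ on $V_R$ is $O(1+M)$. So the analytic function $R\,(\partial u)(Rz)$ is $O(1+M)$ on compact subsets of $V_1$, and it is $O(1)$ on a fixed disc in the second quadrant. Apply the two-constants theorem to it and integrate along a path from that disc to $e^{i\pi/4}$. We get $M\le C(1+M)^\kappa$ with $\kappa<1$ independent of $R$. Thus $M$ is bounded. It follows that $|u|$ and $\lambda_{a_1}$ have bounded means on $V_R$. As $u$ is harmonic, both are bounded for large $|z|$ in every sector $\beta\le\arg z\le\pi/2$ with $\beta>0$.

Now let $a\in\mathbb H\cup\{\infty\}$, and put $\phi_\infty^+=1$. The function $v=\ln|\phi_{a_1}^+/\phi_a^+|$ is subharmonic in $U$, and $v=\lambda_{a_1}-\lambda_a+O(\ln R)$ on $V_R$. Hence the functions $v(Rz)/\ln R$ are locally uniformly bounded above in $V_1$ and uniformly bounded on its left half. Such a family of subharmonic functions is bounded in $L^1_{\rm loc}(V_1)$ [6, Theorem 4.1.9].

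So some admissible $z_0$ has $\lambda_a(z_0)=O(\ln R)$. By (14), applied to $a$ and to $\bar a$, we get $m_R(a)=O(\ln R)$. Part (i) follows from Theorem 2(i) and (5).

*Step 3.* We may take $a_1=q$. Let $\tan\beta=1/10$. By Step 2 and Lemma 4, $\phi_q^+(z)=O(1+|z|)$ for $\beta\le|\arg z|\le\pi/2$. In the formula $\mathbb Ef(S_\tau)=\frac1{2\pi i}\int_{i\mathbb R}\phi_q^+\hat f\,dz$ we may therefore move the contour to the rays $\Gamma=\{\arg z=\pm\beta\}$. By Fubini's theorem, $S_\tau$ has the density $\frac1{2\pi i}\int_\Gamma\phi_q^+(z)e^{-zx}dz$ on $(0,\infty)$.

Let $F$ be the composition of $\psi$ with the Möbius map sending $a_1,a_2,a_3$ to $\infty,0,1$. By Step 2, $F(ke^{i\beta})$ is bounded in $k$. Lemma 11 and reflection give paths of length $O(k)$ from $ke^{i\beta}$ to $ke^{-i\beta}$ on which $1/(q-\psi)$ is uniformly bounded. Each lies in $\operatorname{Re}z\ge k/2$ and crosses the real axis at one point $r_k$. The integrals along these paths are $O(k^2e^{-kx/2})$, and the residue theorem gives (ii). ∎

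If (3) holds with real $\zeta_n$ for every $q>0$, then every $q>0$ is real-rooted. Our last theorem shows that this necessary condition is also sufficient. Its first step is the bounded argument method that Rogers [15] and Kwaśnicki [10] use for completely monotone jumps. We list the roots and poles in increasing order and complete a finite list by entries $\infty$, which contribute nothing to (3) or (4).

**Theorem 12.** *Assume (M) and that every $q>0$ is real-rooted.*

(i) *The poles are real and at most double. For $q>0$ the roots are simple, and the numbers of roots and of poles in any interval $(0,s)$ differ by at most one.*

(ii) *For every $q>0$, formula (3) holds and the product converges absolutely.*

(iii) *For every $q>0$, formula (4) holds for $x>0$, and $\sum|c_n|\zeta_n^{-3}<\infty$. In particular, the series converges absolutely.*

(iv) *For every $q\in\mathbb H$, all roots satisfy $|\arg\zeta|\le|\arg q|$.*

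*Proof.* By the open mapping theorem, $\psi$ omits $[0,\infty]$ in $Q$. A multiple real root would split into nonreal roots for some nearby real $q$, so the roots are simple.

Let $q>0$. The function $\phi_q^+$ has no zeros or poles in $U$. Its logarithm continues from the second quadrant to $Q$ as $-\operatorname{Log}(1-\psi/q)-\ln\phi_q^-$, with the principal branch in the first term. By Lemma 4, $\operatorname{Im}\ln\phi_q^+$ is a bounded harmonic function in $U$.

Its boundary values are 0 on the negative axis and $\pi n(s)$ on the positive axis, where $n(s)$ is the number of roots minus the number of poles in $(0,s)$. Since $\ln\phi_q^-(s)$ is real, $|n(s)|\le1$. This proves (i).

The Poisson formula and $\phi_q^+(0)=1$ give
$$
\ln\phi_q^+(z)=\int_0^\infty n(s)\Big(\frac1{s-z}-\frac1s\Big)ds,\qquad n(s)=\sum_k\big(\mathbf 1_{\{s>\zeta_k\}}-\mathbf 1_{\{s>\rho_k\}}\big).
$$
For each $s$ at most one term of the sum is nonzero, and $n$ vanishes near 0. Hence $\sum|\zeta_k^{-1}-\rho_k^{-1}|=\int|n(s)|s^{-2}ds<\infty$, and termwise integration proves (ii).

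For (iii), let $h=\sqrt\psi:Q\to U$. The two functions $1/(\pm\sqrt q-h(\sqrt w))$ map $U$ into itself. Each $\zeta_n^2$ is a simple pole of one of them, with residue of modulus $4\sqrt q\,\zeta_n/|\psi'(\zeta_n)|$. These moduli are the masses of atoms of the measures in the Nevanlinna representations, and those measures integrate $(1+t^2)^{-1}$. Hence
$$
\sum_n\frac1{\zeta_n^3\,|\psi'(\zeta_n)|}<\infty.
$$
By (7) and Lemma 4, $|c_n|\le C/|\psi'(\zeta_n)|$. So the series in (4) converges absolutely, and Theorem 10(ii) identifies its sum.

Finally, for $p>0$ the harmonic function $\operatorname{Arg}(p-\psi)$ has modulus at most $\pi$ in $Q$ and at most $\pi/2$ on the imaginary axis. The maximum principle gives $|\operatorname{Arg}(p-\psi(z))|\le\pi-\arg z$ in $Q$. Letting $p\to0$ gives $|\operatorname{Arg}\psi(z)|\ge\arg z$, and (iv) follows by symmetry. ∎

**Remark 3.** The class in Theorem 12 is strictly larger than that of [8]. To check examples we use the root count of [12]. If the positive jumps are compound Poisson with a rational transform of degree $d$, there are at most $d+1$ roots, and exactly $d$ when the rest of $X$ is the negative of a subordinator.

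(a) Let the Lévy density on $(0,\infty)$ be $\sum a_ne^{-\rho_nx}$ with $a_n>0$ and $0<\rho_n\uparrow\infty$, and let the negative jumps be arbitrary. After truncation to $d$ terms there is a root in each of $(0,\rho_1),\dots,(\rho_{d-1},\rho_d)$. Nonreal roots come in pairs, so there are none, and Hurwitz's theorem passes this to the limit. This includes the β-family and the class of [8].

(b) The Lévy density $e^{\alpha x}/\cosh x$, $|\alpha|<1$, is treated separately in [7] and is not covered by [8]. Here $\psi(z)=q$ requires $\cos\frac\pi2(z+\alpha)$ to take a value in $(0,1)$, so all roots are real.

(c) Let $\psi(z)=\sum_{n\ge1}\big((n-z)^{-2}-n^{-2}\big)-6z-\Phi(z)$, where $\Phi$ is the Laplace exponent of any subordinator. The positive jumps have density $x/(e^x-1)$, and all poles are double. The truncation to $d$ terms is negative at $\frac32,\dots,d-\frac12$. So at least $2d-1$ of its $2d$ roots are real, hence all are, and Hurwitz's theorem applies again.

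**Remark 4.** Simplicity of the roots does not extend to complex $q$, contrary to the conjecture made from numerical evidence in [7, Section 5]. The process considered there has
$$
\psi(z)=\tfrac12\sigma^2z^2+b_1z+b_0-4\pi(z+\alpha)\cot\pi(z+\alpha)
$$
with $\sigma>0$ and real constants $b_0,b_1$. As $n\to\infty$, the function $n^{-1}\psi'(n-\alpha+w)$ tends to $\sigma^2+4\pi^2/\sin^2\pi w$, locally uniformly off the integers. The limit vanishes at $w=i\pi^{-1}\operatorname{arsinh}(2\pi/\sigma)$. By Hurwitz's theorem, $\psi$ has critical points $z_n=n+O(1)$ with $\psi(z_n)=\frac12\sigma^2n^2+O(n)$. So multiple roots occur for infinitely many $q\in\mathbb H$.

## 6. Conclusion

Meromorphic continuation of the exponent is by itself enough for a product formula for the Wiener–Hopf factor and an exponential series for the supremum. The sets of $q>0$ on which these can fail are exactly the polar sets and the sets of length zero, respectively. Three real-rooted values remove all exceptions from the product formula. The original formulas hold for every $q>0$ precisely when every $q>0$ is real-rooted.

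Theorems 2, 3 and 7 concern summation with smooth weights. We make no claim about ordinary convergence of the series when the roots are complex, which is the form conjectured in [9]. The asymptotic expansions of the roots in [7] depend on the particular family and have no counterpart in this generality.
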